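\documentclass[onecolumn,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Sharp periodicity inequalities for mixed and pure quantum states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The recurrence probabilities $R_k$ of an isolated, periodically driven system obey inequalities that can be used to test quantum hardware. The known periodicity inequalities do not use the positivity of the density matrix. We show how to use it, and obtain bounds that cannot be improved. For every mixed state and every driving cycle, the angle $\arccos\sqrt{R_k/R_0}$ is subadditive in $k$, although this angle is not a metric. This gives all constraints between any two normalized recurrence probabilities. For $R_1\ge R_0/2$ it also raises the inequalities $S_n\ge0$ of Pandit et al.\ to the optimal form $S_n\ge\frac12R_0(1-R_1/R_0)^n$. For three cycles we find the exact maximum of $R_3/R_0$ given the earlier data, and the exact minimum outside an explicit set that makes up $1/80$ of the allowed region. For pure states we solve the three-cycle problem completely. As an application, three cycles reveal arbitrarily weak spontaneous emission in a circuit that satisfies the earlier inequalities for every number of cycles.
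\end{abstract}

Suppose that the same unitary $U$ is applied repeatedly to a state $\rho_0$, and that only the overlap with the initial state is recorded:
\begin{equation}
\rho_k=U^k\rho_0U^{-k},\qquad R_k=\tr[\rho_0\rho_k],\qquad P_k=R_k/R_0 .
\end{equation}
Which sequences can occur? Pandit, Green, Huerta Alderete, Linke and Uzdin \cite{pandit} derived necessary conditions from linear combinations of the $\rho_k$, which they call stencils, and used them to detect noise and drift in quantum processors. Their main results are a family $S_n\ge0$, beginning with $S_2=(R_2-4R_1+3R_0)/8$, and the optimized three-cycle inequality
\begin{equation}
(1-P_1)(1-P_3)\ge(P_1-P_2)^2 .\label{old3}
\end{equation}
Later work related such sums to purity loss \cite{uzdin}, and proved that $S_n$ decreases monotonically and, at large $n$, exponentially \cite{green}.

All these constraints on $R_k$ have one origin. In an eigenbasis of $U$ with eigenphases $E_a$,
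\begin{equation}
R_k=\sum_{a,b}|(\rho_0)_{ab}|^2\cos k(E_a-E_b)=\int\cos(k\nu)\,d\mu(\nu),\qquad \mu\ge0 .\label{spec}
\end{equation}
We call a constraint \emph{spectral} if it follows from the existence of a nonnegative measure $\mu$ alone. Each stencil inequality is spectral, because it is the integral of a function $|\sum_j\alpha_je^{ij\nu}|^2(1-\cos M\nu)$. In particular $S_n=\int\sin^{2n}(\nu/2)\,d\mu$. Equation (\ref{spec}) holds for any Hermitian $\rho_0$, so spectral constraints miss the consequences of $\rho_0\ge0$.

For pure states some of these consequences are known. The attainable return \emph{amplitudes} are the positive definite sequences \cite{grunbaum}, and $\arccos\sqrt{P_k}$ is a Fubini--Study distance, which obeys the triangle inequality \cite{wootters}. For mixed states, $\sqrt{1-P_k}$ comes from a metric \cite{liang}, but the resulting constraints are again spectral. The angle $\arccos\sqrt{\tr[\rho\sigma]/\tr[\rho^2]}$ was introduced in \cite{campaioli} and described there as a distance between states of equal spectrum. However, it violates the triangle inequality (Sec.~\ref{sec:drift}), so the pure-state argument is not available. The mixed case has a direct operational meaning. If a pure probe is part of a register that is otherwise fully mixed, as in an experiment of \cite{green}, then $P_k$ is the return probability of the probe.

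In Sec.~\ref{sec:ineq} we obtain: i) all constraints between any two of the $P_k$, for arbitrary states; ii) the optimal lower bound on every $S_n$ for given $P_1\ge1/2$; iii) two sharp three-cycle inequalities for arbitrary states; iv) the complete three-cycle constraints for pure states. Section~\ref{sec:demo} gives examples of faults that these bounds detect and spectral constraints do not.

The method has two precedents. Gram matrices of positive operators are known to obey more than entrywise and matrix positivity \cite{frenkel,laurent}. In coding theory, three-point positivity improves on two-point Fourier bounds \cite{schrijver,bachoc}. Our additional step is to apply three-point positivity to a worst-case initial state. This turns inequalities that are cubic in $\rho_0$ into inequalities for the measured, quadratic, quantities.

\section*{Preliminaries: The Worst-Case Initial State}

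We work in an arbitrary finite dimension and allow $k\in\mathbb Z$, so that $R_{-k}=R_k$ and $0\le P_k\le1$. The inequalities extend to infinite dimension by approximating $\rho_0$ with states of finite rank and $U$ with unitaries of finite spectrum. Define
\begin{equation}
v_k=\tfrac12(\rho_k+\rho_{-k}),\qquad u_k=\tfrac12(\rho_k-\rho_{-k}).
\end{equation}

Fix $U$ and real coefficients $w_0,\dots,w_n$. Let $\rho_0$ minimize $\sum_kw_kP_k$ over the compact set of states, and let $\lambda$ be the minimum. The map
\[
W(X)=\tfrac12\sum_kw_k\,(U^kXU^{-k}+U^{-k}XU^k)-\lambda X
\]
is self-adjoint for the trace inner product. The form $\tr[XW(X)]$ is nonnegative for $X\ge0$ and vanishes at $X=\rho_0$. Expanding it at $X=\rho_0+\epsilon Y$ with $\epsilon>0$ gives $\tr[YW(\rho_0)]\ge0$ for every $Y\ge0$. Hence $W(\rho_0)\ge0$. Two positive matrices with zero overlap have zero product, so $W(\rho_0)\rho_0=0$. In other words,
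\begin{equation}
\Omega\,\rho_0=\lambda\rho_0^2,\qquad\text{where}\quad\Omega=\sum_kw_kv_k .\label{kkt}
\end{equation}

To use (\ref{kkt}), we give the Hermitian matrices the positive semidefinite scalar product
\begin{equation}
X\cdot Y=\re\tr[X\rho_0Y],\qquad |X|^2=X\cdot X,\qquad v_{ab}=v_a\cdot v_b .
\end{equation}
The following identities hold for every initial state. For Hermitian matrices, $\re\tr[XYZ]$ is invariant under all permutations of the factors. Shifting the three times by $-a$ therefore gives $\rho_a\cdot\rho_{-b}=\rho_{-a}\cdot\rho_{-a-b}$. We add the same relation with $(a,b)$ replaced by $(-a,-b)$ and obtain
\begin{equation}
v_a\cdot v_b-u_a\cdot u_b=v_a\cdot v_d-u_a\cdot u_d\qquad\text{whenever }a+b+d=0 .\label{shift}
\end{equation}
The cases $b=0$ and $(a,b)=(1,1),(1,2),(2,1)$ yield
\begin{equation}
\begin{aligned}
|u_a|^2&=v_{0a}-v_{aa}, & u_1\cdot u_3&=v_{01}-2v_{11}+2v_{12}-v_{13},\\
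u_1\cdot u_2&=-v_{01}+2v_{11}-v_{12},\qquad & u_2\cdot u_3&=v_{01}-2v_{11}+2v_{12}-v_{23}.
\end{aligned}\label{table}
\end{equation}
In particular $v_{0a}=|u_a|^2+|v_a|^2\ge0$. Also $v_{00}=\tr[\rho_0^3]>0$.

We call a list of values $P_k$ \emph{attainable} if some pair $(\rho_0,U)$ produces it. Three constructions will establish sharpness. A qubit that starts in $|0\rangle$ and is driven by $e^{-i\theta\sigma_y}$ has $P_k=\cos^2k\theta$; we call it the $\theta$-qubit. A cyclic shift of $d$ levels, acting on one basis state, has $P_k=1$ if $d$ divides $k$ and $P_k=0$ otherwise; we call it the $d$-cycle. Finally, the state $s\rho_0'\oplus(1-s)\rho_0''$ driven by $U'\oplus U''$ has $R_k=s^2R_k'+(1-s)^2R_k''$. Varying $s$ shows that every convex mixture of attainable lists is attainable.

\section{Sharp periodicity inequalities}\label{sec:ineq}

\subsection{The sharp two-cycle inequality}

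Take $c>0$ and $\Omega=v_2-4cv_1+c(c+2)v_0$. By (\ref{table}),
\[
|u_2-2cu_1|^2=v_{02}-v_{22}+4c(1+c)v_{01}-4c(c+2)v_{11}+4cv_{12},
\]
and a comparison of coefficients gives
\begin{equation}
\Omega\cdot[v_2+4c(1+c)v_1]=c(c+2)\,|u_2-2cu_1|^2+|(1+c)v_2-2c^2v_1|^2\ge0 .\label{sos2}
\end{equation}
Suppose that the worst-case state has $\lambda<0$. By (\ref{kkt}), the left side of (\ref{sos2}) equals $\lambda[v_{02}+4c(1+c)v_{01}]$, which forces $v_{01}=v_{02}=0$. Then $\lambda v_{00}=\Omega\cdot v_0=c(c+2)v_{00}>0$, a contradiction. Hence all states satisfy $P_2-4cP_1+c(c+2)\ge0$. The choice $c=2P_1-1$ gives
\begin{equation}
\boxed{\;P_2\ge(2P_1-1)^2\qquad\text{if }P_1\ge\tfrac12 .\;}\label{two}
\end{equation}
For comparison, $S_2\ge0$ reads $P_2\ge4P_1-3$, and the best spectral bound is $P_2\ge2P_1^2-1$. The bound (\ref{two}) exceeds these by $4(1-P_1)^2$ and $2(1-P_1)^2$, respectively. We show in Sec.~\ref{sec:angle} that there is no further two-cycle constraint.

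\subsection{A recipe based on the worst-case state}\label{sec:recipe}

The same reasoning proves $\sum_{k=0}^nw_kR_k\ge0$ for all $\rho_0$ and $U$ whenever the following steps can be completed:
\begin{itemize}
\item Form $\Omega=\sum_kw_kv_k$.
\item Choose $b_0,\dots,b_n\ge0$ such that either $b_0>0$, or $w_0\ge0$ and $b_1,\dots,b_n>0$.
\item Use (\ref{shift}) to write $\Omega\cdot\sum_kb_kv_k$ as a sum of squares $|X|^2$ with nonnegative weights.
\end{itemize}
Indeed, the worst-case state then satisfies $\lambda\sum_kb_kv_{0k}\ge0$. If the sum is positive, then $\lambda\ge0$. If it vanishes, we are in the second alternative and $v_{01}=\dots=v_{0n}=0$. In that case $\lambda v_{00}=\Omega\cdot v_0=w_0v_{00}$, so again $\lambda\ge0$.

The three-time traces occur only in the proof. The resulting inequalities require the same measurements as those of \cite{pandit}.

\subsection{The angle inequalities for any number of cycles}\label{sec:angle}

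Let $\phi_k=\arccos\sqrt{P_k}\in[0,\pi/2]$. We show that for every state, every $U$, and all integers $j$ and $k$,
\begin{equation}
\boxed{\;\phi_{j+k}\le\phi_j+\phi_k .\;}\label{angle}
\end{equation}

Choose $\alpha,\beta>0$ with $\alpha+\beta<\pi/2$, and set
\[
(n_1,n_2,n_3)=(j,k,-j-k),\qquad(\theta_1,\theta_2,\theta_3)=(\alpha,\beta,-\alpha-\beta).
\]
Write $s_i=\sin2\theta_i$ and $c_i=\cos2\theta_i$, so that $s_1,s_2>0>s_3$. Define $X_i$, $Y_i$ and $\eta_i$ by
\[
2u_{n_i}=s_iX_i,\qquad 2v_{n_i}=(1+c_i)v_0+s_iY_i,\qquad \eta_i=v_0\cdot Y_i .
\]
The identity $|u_a|^2+|v_a|^2=v_{0a}$ becomes
\begin{equation}
|X_i|^2+|Y_i|^2=v_{00}-2(c_i/s_i)\eta_i .\label{diag}
\end{equation}
By (\ref{shift}), the number $T=4(v_{n_i}\cdot v_{n_l}-u_{n_i}\cdot u_{n_l})$ is the same for all pairs $i\ne l$. Thus
\begin{equation}
s_is_l(Y_i\cdot Y_l-X_i\cdot X_l)=T-(1+c_i)(1+c_l)v_{00}-(1+c_l)s_i\eta_i-(1+c_i)s_l\eta_l .\label{off}
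\end{equation}
Put $D_{il}=|X_i-X_l|^2+|Y_i+Y_l|^2$, and let $m$ be the third index. Since the $\theta_i$ sum to zero, $c_ic_l-s_is_l=c_m$ and $c_is_l+s_ic_l=-s_m$. Equations (\ref{diag}) and (\ref{off}) then give
\begin{align*}
s_is_lD_{il}&=2T-2(1+c_1+c_2+c_3)v_{00}+2(s_m-s_i)\eta_i+2(s_m-s_l)\eta_l\\
&=K+2s_m(\eta_1+\eta_2+\eta_3),
\end{align*}
where $K=2T-2(1+c_1+c_2+c_3)v_{00}-2(s_1\eta_1+s_2\eta_2+s_3\eta_3)$ does not depend on the pair. Subtracting the equations for the pairs $(1,2)$ and $(1,3)$ eliminates $K$:
\begin{equation}
-(Y_1+Y_2+Y_3)\cdot v_0=\frac{s_1s_2D_{12}+s_1|s_3|D_{13}}{2(s_2+|s_3|)} .
\end{equation}
The recipe applies with $\Omega=-(Y_1+Y_2+Y_3)$, $b_0=1$, and all other $b_k=0$. It yields
\begin{equation}
\frac{P_{j+k}-\cos^2(\alpha+\beta)}{\sin2(\alpha+\beta)}\ge\frac{P_j-\cos^2\alpha}{\sin2\alpha}+\frac{P_k-\cos^2\beta}{\sin2\beta}.\label{lin}
\end{equation}
If $\phi_j+\phi_k\ge\pi/2$, then (\ref{angle}) is trivial. Otherwise take $\alpha>\phi_j$ and $\beta>\phi_k$. The right side of (\ref{lin}) is then positive, so $\phi_{j+k}<\alpha+\beta$. Letting $\alpha\to\phi_j$ and $\beta\to\phi_k$ proves (\ref{angle}).

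These inequalities contain every constraint between two of the $P_k$. For $1\le j<l$, \emph{the attainable pairs $(P_j,P_l)$ fill the unit square if $j$ does not divide $l$. If $l=nj$, they are exactly the pairs with $\phi_l\le n\phi_j$.}

To see this, note that the $1$-, $l$- and $(l+1)$-cycles give the corners $(1,1)$, $(0,1)$ and $(0,0)$. In the first case the $j$-cycle gives $(1,0)$, and convexity fills the square. In the second case necessity follows by iterating (\ref{angle}). The $\theta$-qubits with $0\le l\theta\le\pi/2$ trace the curved part of the boundary, and convexity fills the rest. In particular, (\ref{two}) is the only restriction on $(P_1,P_2)\in[0,1]^2$.

\subsection{The optimal form of the $S_n$ inequalities}

Let $\frac12\le P_1<1$. We have $S_1=R_0(1-P_1)/2$, and (\ref{two}) is equivalent to $S_2\ge(1-P_1)S_1$. Jensen's inequality for the probability measure $\sin^2(\nu/2)\,d\mu/S_1$ gives $S_n/S_1\ge(S_2/S_1)^{n-1}$. Therefore, for every $n\ge1$,
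\begin{equation}
\boxed{\;S_n\ge\tfrac12R_0(1-P_1)^n\qquad\text{if }P_1\ge\tfrac12 .\;}\label{Sn}
\end{equation}
The case $P_1=1$ is just $S_n\ge0$.

For the $\theta$-qubit, $\mu$ has weight $\frac12$ at $\nu=0$ and total weight $\frac12$ at $\nu=\pm2\theta$. Hence $S_n=\frac12\sin^{2n}\theta$, and (\ref{Sn}) is saturated for all $n$ at once, at every value of $P_1$. The best spectral bound is $S_n\ge R_0[(1-P_1)/2]^n$, with equality when $\mu$ is a point mass. It is smaller than (\ref{Sn}) by a factor $2^{n-1}$.

\subsection{Sharp three-cycle inequalities for arbitrary states}\label{sec:three}

In Appendix I the recipe is used to prove two families of linear inequalities, for $0<m<1$ and $0<c<1$:
\begin{align}
&P_3+m^2P_1\ge2m(P_1+P_2-1),\label{linlow}\\
&1-P_3\ge AP_1+BP_2,\qquad A=\frac{2-3c-4c^3}{2-c},\quad B=\frac{6c^2-4c^3-1}{c(2-c)} .\label{linup}
\end{align}
We now optimize the parameters. If $P_1+P_2>1$, we let $m$ tend to $(P_1+P_2-1)/P_1\in(0,1]$ and obtain
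\begin{equation}
\boxed{\;P_1P_3\ge(P_1+P_2-1)^2\qquad\text{if }P_1+P_2\ge1 .\;}\label{low}
\end{equation}
For the second family, any pair $(P_1,P_2)$ can be written as $P_1=q(1-c)/2$ and $P_2=qc^2$, with $q\ge0$ and $c\in[0,1]$. In these variables
\begin{equation}
N:=P_1+\tfrac12\Big(P_2+\sqrt{P_2^2+8P_1P_2}\Big)=\tfrac12q(1+c),\qquad q=P_1+N .
\end{equation}
When $P_1,P_2>0$, this value of $c$ gives $AP_1+BP_2=\frac12q(1+c)(1-2c)^2=(P_1-P_2)^2/N$. The cases $P_1=0$ and $P_2=0$ follow from (\ref{linup}) as $c\to1$ and $c\to0$. We combine the result with (\ref{old3}), which is the Cauchy--Schwarz inequality for $\rho_3-\rho_0$ and $\rho_2-\rho_1$:
\begin{equation}
\boxed{\;(1-P_3)\,\min\{1-P_1,\,N\}\ge(P_1-P_2)^2 .\;}\label{up}
\end{equation}

\emph{For every attainable $(P_1,P_2)$, the largest $P_3\le1$ allowed by (\ref{up}) is attained.} If $q\le1$, mix the qubit with $\cos2\theta=-c$ and the $3$-cycle, with weights $q$ and $1-q$. This reproduces $P_1$ and $P_2$, and gives $1-P_3=\frac12q(1+c)(1-2c)^2$.

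If $q>1$, then $P_2\ge(2P_1-1)^2$. For $P_1\ge\frac12$ this is (\ref{two}). For $P_1<\frac12$ it holds because $q$ increases with $P_2$ and equals $1$ at $P_2=(1-2P_1)^2$. Leaving aside the trivial case $P_1=1$, we can therefore choose $\theta$ with
\[
\cos^2\theta=\frac{1-P_2}{4(1-P_1)}\le P_1 .
\]
Mix this qubit, with weight $q'=(1-P_1)/\sin^2\theta\le1$, and the $1$-cycle. The mixture has $1-P_k=q'\sin^2k\theta$. It reproduces $P_1$ and $P_2$, and saturates (\ref{old3}) because $\sin^22\theta-\sin^2\theta=\sin\theta\sin3\theta$.

\emph{For every attainable $(P_1,P_2)$ with $P_2\ge P_1-\frac12$, the smallest $P_3\ge0$ allowed by (\ref{low}) is attained.} If $P_1+P_2>1$, take $m=(P_1+P_2-1)/P_1$ and $\cos^2\theta=(3+m)/4$. Then $P_1\le\cos^2\theta$. This is clear for $P_1\le\frac34$, and is equivalent to (\ref{two}) otherwise. Mix this qubit, with weight $P_1/\cos^2\theta$, and the $2$-cycle. The mixture has the required $P_1$, together with $1-P_2=(1-m)P_1$ and $P_3=m^2P_1$. It saturates (\ref{low}).

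If $P_1+P_2\le1$, the pair lies in the quadrilateral with vertices $(0,0)$, $(0,1)$, $(\frac34,\frac14)$ and $(\frac12,0)$. Each vertex is attained with $P_3=0$. For the first three we use the $4$-cycle, the $2$-cycle and the $\pi/6$-qubit. For the last we apply a cyclic shift of five levels to $\frac12(|0\rangle\langle0|+|1\rangle\langle1|)$.

By convexity all intermediate values of $P_3$ occur. Hence \emph{a point of $[0,1]^3$ with $P_2\ge P_1-\frac12$ is attainable if and only if it satisfies (\ref{two}), (\ref{low}) and (\ref{up}).} The only quantity left undetermined is the minimum of $P_3$ on the set
\begin{equation}
(2P_1-1)^2\le P_2<P_1-\tfrac12 .\label{lens}
\end{equation}
This set has area $1/96$, out of a total attainable area of $5/6$.

\subsection{The complete three-cycle constraints for pure states}

For two cycles and beyond, the mixtures used above are mixed states, so knowing that $\rho_0$ is pure can give more. Write $x=\sqrt{R_1}$, $y=\sqrt{R_2}$ and $z=\sqrt{R_3}$. We prove in Appendix II that \emph{a point of $[0,1]^3$ is produced by a pure state if and only if}
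\begin{align}
y&\ge2x^2-1,\label{p1}\\
(1\pm x)(1+z)&\ge(x\pm y)^2&&\text{for both signs},\label{p2}\\
(1-x^2)(1-z^2)&\ge(x^2-y^2)^2&&\text{if }y\ge1-2x^2,\label{p3}\\
(1+x)(1-z)&\ge(x-y)^2&&\text{if }y\le1-2x^2.\label{p4}
\end{align}
Condition (\ref{p1}) is the Fubini--Study bound, and (\ref{p3}) is the inequality (\ref{old3}) of \cite{pandit}. Conditions (\ref{p2}) and (\ref{p4}) supply the rest of the boundary. For example, $(P_1,P_2,P_3)=(\frac12,\frac12,0)$ is attainable by Sec.~\ref{sec:three}, but (\ref{p2}) excludes it for pure states.

\section{Analytical demonstrations}\label{sec:demo}

\subsection{Detecting a change of the driving with a mixed state}\label{sec:drift}

Consider the three-qubit states
\begin{align*}
\rho_0&=\tfrac16\operatorname{diag}(2,2,1,1,0,0,0,0),\\
\rho_1&=\tfrac16\operatorname{diag}(2,1,0,0,2,1,0,0),\\
\rho_2&=\tfrac16\operatorname{diag}(0,0,0,0,2,2,1,1).
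\end{align*}
They are connected by two different permutations of the basis, so the evolution is unitary but the driving is not periodic. The data are $P_1=3/5$ and $P_2=0$. They violate (\ref{two}), which requires $P_2\ge1/25$.

No spectral constraint excludes these data, even together with $P_k\ge0$ for all $k$. They extend to the five-periodic sequence $1,\frac35,0,0,\frac35,1,\dots$, whose Fourier coefficients $1+\frac65\cos(2\pi l/5)$ are all positive. Five-periodic patterns of this kind also underlie the examples in \cite{frenkel,laurent}.

Here the three states have the same spectrum and $\tr[\rho_1\rho_2]=\tr[\rho_0\rho_1]$, while $2\arccos\sqrt{3/5}<\pi/2$. Thus the angle of \cite{campaioli} is not a metric. It also follows that (\ref{two}), unlike $S_2\ge0$, cannot be derived from equal spectra and equal consecutive overlaps.

The speed limit stated in \cite{campaioli} does follow from (\ref{angle}) when the Hamiltonian $H$ is constant. Taking $U=e^{-iHt/n}$ in $\phi_n\le n\phi_1$ and letting $n\to\infty$ bounds the angle at time $t$ by $t\,(\tr[\rho_0^2H^2-(\rho_0H)^2]/R_0)^{1/2}$.

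\subsection{Added value of the third cycle}

The bounds (\ref{low}) and (\ref{up}) do not follow from the three-cycle spectral and angle inequalities. The former amount to positivity of the $4\times4$ matrix $(P_{a-b})$, that is, to $(1\pm P_1)(1\pm P_3)\ge(P_1\pm P_2)^2$. The two points
\[
(P_1,P_2,P_3)=\left(\tfrac35,\tfrac35,\tfrac1{25}\right)\quad\text{and}\quad\left(\tfrac1{10},\tfrac15,\tfrac{49}{50}\right)
\]
satisfy these conditions. They also satisfy the angle inequalities, with $\phi_3=\phi_1+\phi_2$ and $\phi_3=\phi_1-\phi_2$, respectively. Yet (\ref{low}) requires $P_3\ge1/15$ at the first point, and (\ref{up}) requires $1-P_3\ge(\sqrt5-2)/10>1/50$ at the second.

\subsection{Detecting weak spontaneous emission in three cycles}

Let a qubit start in its excited state. Each cycle consists of a NOT gate followed by decay to the ground state with probability $g$. Then $R_{k+1}=(1-g)(1-R_k)$, so
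\begin{equation}
R_k=\frac{1-g+(g-1)^k}{2-g},\qquad k\ge0 .
\end{equation}
For $0<g<1$ this has the form (\ref{spec}), where $\mu$ is a point mass at $\nu=0$ plus a Poisson kernel centered at $\nu=\pi$. Consequently every spectral constraint holds, for any number of cycles.

On the other hand, $R_1=0$, $R_2=1-g$ and $R_3=g(1-g)$. For $R_1=0$, condition (\ref{p4}) reads $R_3\le(1-R_2)^2=g^2$. It is violated for every $0<g<\frac12$, by the amount $g(1-2g)$, which is of first order in the noise.

\section*{Concluding remarks}

Positivity of the density matrix strengthens the periodicity inequalities without any additional measurement. With it we have determined all constraints between two normalized recurrence probabilities, the best bound on each $S_n$ for $P_1\ge\frac12$, and all three-cycle constraints for pure states. For arbitrary states the three-cycle problem is solved except for the minimum of $P_3$ on the set (\ref{lens}). That minimum, and the exact regions for four or more cycles, remain open. The recipe of Sec.~\ref{sec:recipe} can be used there, since for fixed $w_k$ and a fixed range of times the search for a sum of squares is a semidefinite program.

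All results here are analytical, and the examples assume ideal preparation and readout. With finitely many shots, the linear forms (\ref{lin}), (\ref{linlow}) and (\ref{linup}) are convenient, because their parameters can be fixed before the data are taken.

\section*{Appendix I - Derivation of Inequalities (\ref{linlow}) and (\ref{linup})}

\subsection*{The lower bound for $m\le8/9$}

Inequality (\ref{linlow}) corresponds to $\Omega=v_3+m(m-2)v_1+2m(v_0-v_2)$. We claim that
\begin{multline}
\Omega\cdot\Big[\frac{2m^2+7m+2}{2}v_1+(1-m)v_2+\frac{v_3}{2m}\Big]
=\Big|u_3+\frac m2u_2-\frac{m(3m+5)}2u_1\Big|^2\\
+\frac{m(8-9m)}4\,|u_2-(m+1)u_1|^2+\frac{1+2m}{2m}\,|v_3-m^2v_1|^2 .\label{soslow}
\end{multline}
The first two terms on the right add up to
\begin{multline*}
|u_3|^2+m\,u_2\cdot u_3-m(3m+5)\,u_1\cdot u_3+2m(1-m)|u_2|^2\\
-m(4+2m-3m^2)\,u_1\cdot u_2+m(5m^2+8m+2)|u_1|^2 .
\end{multline*}
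After substituting (\ref{table}), both sides of (\ref{soslow}) equal
\begin{multline*}
v_{03}+\frac{v_{33}}{2m}+2m(1-m)(v_{02}-v_{22})+m(2m^2+7m+2)v_{01}-mv_{23}\\
+m(m+4)v_{13}-m(3m^2+4m+4)v_{12}+\frac m2(2m^3+3m^2-12m-4)v_{11}.
\end{multline*}
For $0<m\le8/9$ the squares have nonnegative weights, $b_1,b_2,b_3>0$, and $w_0=2m>0$. The recipe gives (\ref{linlow}) in this range.

\subsection*{The lower bound for $8/9<m<1$}

We reduce this range to the previous one by grouping three cycles into one. By (\ref{spec}), inequality (\ref{linlow}) says that $\int F_m\,d\mu\ge0$, where
\[
F_m(\nu)=\frac{\cos3\nu+m(m-2)\cos\nu+2m(1-\cos2\nu)}{(1-m)^2}=\frac{(s+2)(s-\xi)^2}{2(2-\xi)^2}-1,
\]
with $s=2\cos\nu$ and $\xi=m+1$. Replacing $\nu$ by $3\nu$ replaces $s$ by $s^3-3s$. Define $m'$ by $m'+1=\xi^3-3\xi$. We use the factorizations
\[
s^3-3s+2=(s+2)(s-1)^2,\qquad 2-(\xi^3-3\xi)=(2-\xi)(\xi+1)^2,
\]
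and $(s^3-3s)-(\xi^3-3\xi)=(s-\xi)G(s)$, where $G(s)=s^2+\xi s+\xi^2-3$. They give
\begin{equation}
F_{m'}(3\nu)+1=\left[\frac{(s-1)G(s)}{(\xi+1)^2}\right]^2\big(F_m(\nu)+1\big).\label{triple}
\end{equation}

For $17/9<\xi<2$ the bracket has modulus at most one. Indeed, $G\ge\frac34\xi^2-3>-1$ everywhere. On $0\le s\le2$ we have $|s-1|\le1$ and $G\le G(2)=(\xi+1)^2$. On $-2\le s\le0$ we have $|s-1|\le3<(\xi+1)^2$, and convexity gives $G\le\max\{\xi^2-3,(\xi-1)^2\}\le1$.

Since $F_m+1\ge0$, it follows that $F_m(\nu)\ge F_{m'}(3\nu)$. Thus (\ref{linlow}) for the pair $(m,U)$ follows from (\ref{linlow}) for $(m',U^3)$. Finally, $1-m'=(1-m)(m+2)^2$, so
\[
8(1-m)<1-m'<9(1-m)<1 .
\]
Finitely many such steps therefore bring the parameter into $(0,8/9]$.

\subsection*{The upper bound}

Inequality (\ref{linup}) corresponds to $\Omega=v_0-Av_1-Bv_2-v_3$. Set
\[
b_1=\frac{2+c-8c^2+8c^3}{2-c},\qquad b_2=\frac{1-2c^2+2c^3}{c(2-c)},\qquad b_3=1 .
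\]
These numbers are positive, because $c^2(1-c)\le4/27$. We claim that
\begin{multline}
\Omega\cdot(b_1v_1+b_2v_2+v_3)=|u_3+cu_2+(1-2c^2)u_1|^2\\
+\frac{(1-c^2)^2}{c(2-c)}\,|u_2+2cu_1|^2+\frac{(1+4c)\,b_2}{c(2-c)}\,|(1-c)v_2-2c^2v_1|^2 .\label{sosup}
\end{multline}
By (\ref{table}),
\begin{align*}
|u_3+cu_2+(1-2c^2)u_1|^2={}&v_{03}-v_{33}+c^2(v_{02}-v_{22})-2cv_{23}-2(1-2c^2)v_{13}\\
&+(3-8c^2+4c^3+4c^4)v_{01}-(5-12c^2+8c^3+4c^4)v_{11}\\
&+(4+2c-8c^2+4c^3)v_{12},\\
|u_2+2cu_1|^2={}&v_{02}-v_{22}-4c(1-c)v_{01}+4c(2-c)v_{11}-4cv_{12}.
\end{align*}
We also have
\[
A+b_1=2(1-2c^2),\qquad B+b_2=2c,\qquad 1-B=\frac{(1-c)^2(1+4c)}{c(2-c)} .
\]
With these relations, both sides of (\ref{sosup}) equal
\begin{multline*}
v_{03}-v_{33}+b_1v_{01}+b_2v_{02}-2(1-2c^2)v_{13}-2cv_{23}-Bb_2v_{22}\\
+\frac{-4+4c+19c^2-32c^3+28c^4-32c^5+32c^6}{(2-c)^2}\,v_{11}\\
+\frac{4-16c+4c^2+58c^3-88c^4+40c^5}{(2-c)^2}\,v_{12}.
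\end{multline*}
Since $w_0=1$, the recipe gives (\ref{linup}).

\section*{Appendix II - The Three-Cycle Region for Pure States}

Let $a_k=\langle\psi|U^k|\psi\rangle$, so that $R_k=|a_k|^2$ and $a_{-k}=\bar a_k$. We use the Carath\'eodory--Toeplitz theorem \cite{grenander}: numbers $a_0=1,a_1,a_2,a_3$ are the moments of a finitely supported probability measure on the unit circle if and only if the matrix $(a_{l-j})_{j,l=0}^3$ is positive semidefinite. Every such measure is realized by a diagonal $U$ and a suitable $\psi$. It remains to eliminate the phases of the $a_k$.

If $x=1$, then $\psi$ is an eigenvector of $U$ and $y=z=1$. This is also the only solution of (\ref{p1})--(\ref{p4}) with $x=1$. Now let $x<1$, and choose the global phase of $U$ so that $a_1=x$. Taking the Schur complement of the central $2\times2$ block shows that the matrix is positive semidefinite exactly when
\begin{equation}
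|(1-x^2)a_3-\zeta|\le1-x^2-h,\label{disk}
\end{equation}
where
\[
h=x^2+y^2-2x^2\re a_2,\qquad\zeta=x(2a_2-x^2-a_2^2).
\]
Expanding $|\zeta|^2$ with $\re(a_2^2)=2(\re a_2)^2-y^2$ gives
\begin{equation}
|\zeta|^2=h^2-(1-x^2)(x^2-y^2)^2 .\label{zeta}
\end{equation}

As the phase of $a_2$ varies, $h$ covers the interval $[h_-,h_+]$, where
\[
h_\pm=x^2+y^2\pm2x^2y\ge0,\qquad 1-x^2-h_\pm=(1\pm y)(1\mp y-2x^2).
\]
The disk (\ref{disk}) is nonempty for some phase if and only if $h_-\le1-x^2$. This is (\ref{p1}).

For a fixed admissible $h$, the number $(1-x^2)z$ takes all values in the interval
\[
\Big[\max\{0,\;|\zeta|+h-(1-x^2)\},\ \ |\zeta|-h+(1-x^2)\Big].
\]
By (\ref{zeta}), both $|\zeta|+h$ and $|\zeta|-h$ are continuous and nondecreasing in $h$. The union of these intervals is therefore one interval. Its lower end occurs at $h=h_-$, and its upper end at $h=\min\{h_+,1-x^2\}$.

At $h=h_-$ we may take $a_2=y$. Then $|\zeta|+h=\max_\pm(1\mp x)(x\pm y)^2$, so the lower end gives (\ref{p2}). If $y\ge1-2x^2$, the upper end occurs at $h=1-x^2$, and (\ref{zeta}) gives (\ref{p3}). If $y\le1-2x^2$, it occurs at $a_2=-y$, where $|\zeta|-h=-(1-x)(x-y)^2$. This gives (\ref{p4}). Hence (\ref{p1})--(\ref{p4}) are necessary and sufficient.

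\end{document}
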